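\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newcommand{\gw}[2]{\langle\!\langle\, #2 \,\rangle\!\rangle_{#1}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\ga}{\gamma_{\alpha}}
\newcommand{\gua}{\gamma^{\alpha}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pt}{\mathrm{pt}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}

\title{Virasoro constraints along the quantum volume direction in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
X.~Liu proved that the quantum volume element annihilates the genus-1
Virasoro constraint. We extend his theorem to all genera, for every
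compact symplectic manifold and every homogeneous cohomological field
theory. If the constraints hold below genus $g$, then the genus-$g$
constraints are annihilated by the $(g-1)$-th descendant of any multiple
of the quantum volume element. In this generality the level $g-1$ cannot
be lowered. The main step is an unconditional proof of the $\lambda_g$
conjecture with arbitrary target.
\end{abstract}

\section{Introduction}

The Virasoro conjecture of Eguchi, Hori and Xiong \cite{EHX}, as corrected
by Katz, is a system of differential equations $L_mZ=0$, $m\geq -1$, for
the generating function $Z$ of descendant Gromov-Witten invariants. Its
genus-0 part is a formal consequence of the axioms of the theory
\cite{LT, DZ}. In higher genus it was proved for semisimple quantum
cohomology \cite{DZ, Gi, Te} and for curves \cite{OP}. Recent preprints
treat complete intersections \cite{GZZ, O}, and Liu and Wang \cite{LW}
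have announced a proof for all smooth projective varieties. That proof
depends on the Hodge decomposition. A general symplectic manifold has only
the grading by degree, and with this grading the constraints already fail
for the two-torus (see Section~\ref{sec:ex}). One may ask which of their
consequences survive. Liu \cite{L3} found one in genus 1: the derivative
of the constraint along the quantum volume element vanishes, because of
Getzler's relation and homogeneity. Further genus-1 identities were
obtained by Lin \cite{Lin}. In this paper we extend Liu's theorem to every
genus. We do not use \cite{LW}.

Let $V$ be a finite dimensional complex superspace with a nondegenerate
even symmetric pairing $(\,,\,)$, a basis $\{\ga\}$ and dual basis
$\{\gua\}$. Let $\Omega_{g,n}:V^{\otimes n}\to H^*(\Mb_{g,n})\otimes\Lambda$
be a cohomological field theory (CohFT) with unit $\gamma_1$ and
coefficients in a supercommutative $\mathbb C$-algebra $\Lambda$. Repeated
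Greek indices are summed, and $\ga\otimes\gua$ stands for the bivector dual
to the pairing. We write all formulas for even vectors, which loses nothing
since odd parameters can be adjoined to $\Lambda$. Maps forgetting marked
points are denoted by $\pi$.

We call $\Omega$ {\it homogeneous} if there are a number $d$, an even
vector $E_0\in V\otimes\Lambda$, and an even diagonalizable skew-adjoint
operator $\mu$ with $\mu\gamma_1=-\frac d2\gamma_1$, such that
\begin{equation}\label{eqn:hom}
e\int\xi\,\Omega_{g,n}(v)+\int\pi^*\xi\;\Omega_{g,n+1}(v,E_0)
=\Big(\frac d2(2g-2+n)+\sum_i\mu_i\Big)\int\xi\,\Omega_{g,n}(v).
\end{equation}
Here $\xi$ is any tautological class of complex dimension $e$ on
$\Mb_{g,n}$, and $v=(v_1,\ldots,v_n)$ with $\mu v_i=\mu_iv_i$. The
Gromov-Witten classes of a compact symplectic manifold $M$ of real
dimension $2d$ form a homogeneous CohFT over the Novikov ring, with
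$E_0=c_1(M)$ and $\mu=(k-d)/2$ on $H^k(M)$. If $M$ is projective, we may
also take $\mu=p-d/2$ on $H^{p,q}(M)$.

A point of the {\it big phase space} is a series
$t(z)=\sum_kt_kz^k=\sum_k t_k^\alpha\ga z^k$. The {\it small phase space}
is the locus $t(z)=t_0$. Put
\begin{equation}\label{eqn:Fg}
F_g=\sum_n\frac1{n!}\int_{\Mb_{g,n}}\Omega_{g,n}(t(\psi_1),\ldots,t(\psi_n)),
\qquad Z=\exp\sum_g\hbar^{g-1}F_g.
\end{equation}
For a manifold $M$ we also allow $F_g$ to be the usual descendant
potential. The operators $L_m$ are recalled in Section~\ref{sec:vir}. Write
\[ \Psi_m:=Z^{-1}L_mZ=\sum_g\hbar^{g-1}\Psi_{g,m}. \]
Up to an additive constant in genus 1, the {\it genus-$g$
$L_m$-constraint} is the equation $\Psi_{g,m}=0$.

Vector fields on the big phase space are functions with values in $V[z]$,
where $z^k\ga$ stands for $\partial/\partial t_k^\alpha$. Let
$\gw{g}{W_1\cdots W_k}$ be the $k$-th covariant derivative of $F_g$ for
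the trivial connection. Following \cite{L2, L3}, define
\[ W_1\circ W_2:=\gw{0}{W_1W_2\,\gua}\,\ga,\qquad
T(W):=zW-\gw{0}{W\gua}\,\ga,\qquad \Delta:=\gua\circ\ga . \]
The vector field $\Delta$ is the {\it quantum volume element}. The
operator $T$ corresponds to multiplication by a $\psi$-class pulled back
from the moduli space of curves. By \cite{L1}, $\Psi_{1,1}$ is determined
by its restriction to the small phase space. Up to a constant, this
restriction is $-\Psi$, where
\begin{equation}\label{eqn:Liu}
\Psi=\gw{1}{E\circ E}+\frac1{24}\gw{0}{E\,E\,\ga\gua}
+\frac12\gw{0}{\{(\mu^2-\tfrac d{12})\ga\}\,\gua}
\end{equation}
and $E=E_0+(1-\frac d2-\mu)t_0$ is the Euler vector field. The theorem of
\cite{L3} is $\Delta\Psi=0$. Our main result is the following.

\begin{thm}\label{thm:main}
Consider any compact symplectic manifold or any homogeneous CohFT. Let
$g,m\geq1$, and assume that $\Psi_{h,j}$ is constant for $1\leq h<g$ and
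$1\leq j\leq m$. Then
\[ T^{g-1}(\Delta\circ W)\,\Psi_{g,m}=0 \]
for every vector field $W$ on the big phase space.
\end{thm}

For $g=1$ the hypothesis is empty. Liu's theorem is the case $g=m=1$,
$W=\gamma_1$, restricted to the small phase space. For each $g\geq2$ we
show in Section~\ref{sec:ex} that $T^{g-1}$ cannot be replaced by
$T^{g-2}$, and that $\Delta$ cannot be omitted. These examples are CohFTs
over the dual numbers. We do not know such examples among manifolds.

We deduce Theorem~\ref{thm:main} from an identity in genus $g+1$ which
needs no hypothesis on lower genera. Let $\lambda_g$ be the top Chern
class of the Hodge bundle. Define $\Phi_g$ by inserting $(-1)^g\lambda_g$
in the integrals \eqref{eqn:Fg}. Put $\Phi=\sum_g\hbar^g\Phi_g$, and write
$\Phi(q_1,q_2)$ for its second derivative along $q_1,q_2\in V[z]$. Let
$\rho$ be quantum multiplication by $E_0$ at $t=0$, and set
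\[ \cD:=z(z\partial_z+\mu+1)+\rho . \]

\begin{thm}\label{thm:lambda}
For every homogeneous CohFT $\Omega$ and all $q_1,q_2\in V[z]$,
\begin{equation}\label{eqn:two}
\Phi(q_1,\cD q_2)-\Phi(\cD q_1,q_2)=\Phi(q_1,\mu\ga)\,\Phi(\gua,q_2).
\end{equation}
Consequently, for the tensor product of $\Omega$ with the degree zero
Gromov-Witten theory of $\mathbb P^1$, all functions $\Psi_{g,m}$ are
annihilated by the vector fields $z^kv\otimes\pt$, where $k\geq0$, $v\in V$
and $\pt$ is the point class.
\end{thm}

The second assertion applies to $M\times\mathbb P^1$ in curve classes
$(\beta,0)$. When $M$ is a point, it gives the $\lambda_g$ conjecture of
Getzler and Pandharipande \cite{GP}, proved in \cite{FP2}. X.~Wang
\cite{W} proposed the $\lambda_g$ conjecture for a projective target $M$,
starting from the Virasoro constraints of $M\times\mathbb P^1$. He proved
it in genus at most 1, for semisimple quantum cohomology, and for curves.
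For projective $M$ with the Hodge grading, Theorem~\ref{thm:main} and the
second assertion of Theorem~\ref{thm:lambda} would also follow from
\cite{LW}. Our results continue to hold when the full constraints fail.

The proof of Theorem~\ref{thm:lambda} uses the splitting formulas for
double ramification cycles of \cite{BSSZ}. To pass to
Theorem~\ref{thm:main}, we combine two known ideas. One is the covariance
of Virasoro operators under Givental's group \cite{Gi}, as used in
\cite{CGT, Ts}. The other is the derivation of tautological relations from
the cancellation of poles \cite{PPZ1, PPZ2}.

\section{Properties of Virasoro operators}\label{sec:vir}

We use the description in \cite{Gi}. Let $\cH$ be the space of series
$f=\sum_{k\geq0}q_kz^k+\sum_{k\geq0}p_k(-z)^{-k-1}$ with coefficients in
$V$, equipped with the form
\[ \omega(f,f')=\mathrm{Res}_{z=0}\,(f(-z),f'(z))\,dz
=\sum_k\big((p_k,q'_k)-(q_k,p'_k)\big). \]
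Put
\[ \cE:=z\big(z\partial_z+\mu+\tfrac32\big)+\rho,\qquad
\ell_m:=\cE^{m+1}z^{-1}. \]
For the descendant potential of $M$, $\rho$ is replaced by the cup product
with $c_1(M)$. The operators $\ell_m$ and $z$ are skew-adjoint for
$\omega$, so $\cD=\frac12(\ell_0z+z\ell_0)$ is self-adjoint. To obtain
$L_m$ from $\frac1{2\hbar}\omega(f,\ell_mf)$, we set
$\sum q_kz^k=t(z)-z\gamma_1$ and replace $(p_k,\ga)$ by
$\hbar\,\partial/\partial t_k^\alpha$, placing the derivatives on the
right. Additive constants in $L_m$ will play no role.

The functions $\Psi_{-1}$ and $\Psi_0$ are constant, by the string equation
and by \eqref{eqn:hom}. Also $\Psi_{0,m}=0$ for all $m$ \cite{LT, DZ}.

Let $\xi=\psi_1^{k_1}\cdots\psi_n^{k_n}$ be a formal monomial on
$\Mb_{h,n}$, where $n\geq1$. Its {\it dimension} is $3h-3+n-\sum k_i$. We
write $\Psi_m(\xi;v_1,\ldots,v_n)$ for the derivative of $\Psi_{h,m}$ at
$t=0$ along $z^{k_1}v_1,\ldots,z^{k_n}v_n$. The operator $L_m$ commutes
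with the dilaton operator, and $[L_{-1},L_m]=-(m+1)L_{m-1}$ up to a
constant. Therefore
\begin{align}
\Psi_m(\xi\psi_{n+1};v,\gamma_1)&=(2h-2+n)\,\Psi_m(\xi;v),\label{eqn:dil}\\
\Psi_m(\xi;v,\gamma_1)&=\sum_{k_i>0}\Psi_m(\xi/\psi_i;v)
+(m+1)\Psi_{m-1}(\xi;v).\label{eqn:str}
\end{align}
From now on the quantum product at $t=0$ is written by juxtaposition, and
$\Delta_0$ is the value of $\Delta$ at $t=0$.

\begin{lem}\label{lem:tame}
If $\xi$ has negative dimension, then $\Psi_m(\xi;v)=0$.
\end{lem}
{\bf Proof}: The only term of $\ell_m$ which lowers the power of $z$ is
$\rho^{m+1}z^{-1}$. All other terms contribute integrals which vanish for
dimension reasons. This term contributes
\[ \sum_{k_i>0}\int_{\Mb_{h,n}}\frac{\xi}{\psi_i}\,
\Omega_{h,n}(\ldots,\rho^{m+1}v_i,\ldots)
-\int_{\Mb_{h,n+1}}\xi\,\Omega_{h,n+1}(v,\rho^{m+1}\gamma_1). \]
Only the degree zero part of $\Omega$ enters here, and that part depends
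only on the product of its arguments. So the expression vanishes by the
string equation for $\psi$-integrals. $\Box$

\begin{lem}\label{lem:red}
Theorem~\ref{thm:main} follows if, for every homogeneous CohFT satisfying
its hypothesis, we have in genus $g$
\begin{equation}\label{eqn:goal}
\Psi_m(\psi_1^{g-1}\psi_2^{k_2}\cdots\psi_n^{k_n};\,\Delta_0v_1,v_2,\ldots,v_n)=0
\qquad\text{for all }k_2,\ldots,k_n\geq1 .
\end{equation}
\end{lem}
{\bf Proof}: First consider a CohFT on the locus $t_0=0$. For dimension
reasons, the genus-0 two-point functions vanish there, and so do the
genus-0 three-point functions with an argument in $zV[z]$. For $a,b\in V$
we have $a\circ b=ab(\gamma_1-t_1)^{-1}$. Hence
$T^{g-1}(\Delta\circ W)=z^{g-1}\Delta_0w$ for some $V$-valued function
$w$, and \eqref{eqn:goal} gives the theorem on this locus.

To reach other points we use the ancestor-descendant correspondence
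\cite{KM, Gi}. For a formal even point $\tau$ of $V$, the shifted theory
$\Omega^\tau_{g,n}(v)=\sum_l\frac1{l!}\pi_*\Omega_{g,n+l}(v,\tau,\ldots,\tau)$
is homogeneous, with $E_0$ replaced by $E(\tau)$. The genus-0 two-point
functions at $\tau$ form a series $S_\tau=1+O(z^{-1})$ with
$S_\tau\cE S_\tau^{-1}=\cE^\tau$, and $Z$ is a constant multiple of
$\widehat S_\tau^{-1}Z^\tau$. This holds for both kinds of potentials
$F_g$. The operator $\widehat S_\tau^{-1}$ is the substitution
$s=[S_\tau t]_+-\tau$, followed by multiplication by the exponential of a
quadratic function. It follows that $\Psi_{h,j}(t)$ and
$\Psi^\tau_{h,j}(s)$ differ by a constant. In particular $\Omega^\tau$
satisfies the hypothesis.

The substitution fixes the constant vector fields in $V$ and preserves
three-point functions, so it preserves $\circ$ and $\Delta$. It also
preserves $T$, since $T$ is multiplication by $z$ on the tangent spaces to
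the graph of $dF_0$ in $\cH$, and $S_\tau$ commutes with $z$. Finally, the
equation $s_0=0$ has a formal solution $\tau=\tau(t)$, which reduces us to
the first case. $\Box$

\section{Constraints for $\lambda_g$ integrals}\label{sec:lambda}

For integers $a_1,\ldots,a_n$ with sum zero, the double ramification cycle
$\DR_g(a)$ is a tautological class of dimension $2g-3+n$ on $\Mb_{g,n}$. It
is an even polynomial in $a$, and it satisfies $\DR_g(0)=(-1)^g\lambda_g$
and $\DR_g(a,0)=\pi^*\DR_g(a)$ (see \cite{JPPZ, Sp}).

Fix $g$ and $n\geq2$ with $\chi:=2g-2+n>0$. Let $A$ be a positive integer,
and put $\DR=\DR_g(A,-A,0,\ldots,0)$. A {\it splitting} $B$ consists of a
decomposition $\{1,\ldots,n\}=I\sqcup J$ with $1\in I$ and $2\in J$, an
ordered list of positive integers $c_1,\ldots,c_p$ with sum $A$, and genera
with $g_1+g_2+p-1=g$. We require that $\chi_I:=2g_1-2+|I|+p$ and
$\chi-\chi_I$ be positive. Put
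\[ [B]=\frac{c_1\cdots c_p}{p!}\,
\DR_{g_1}(A,0,\ldots,0,-c_1,\ldots,-c_p)\boxtimes
\DR_{g_2}(-A,0,\ldots,0,c_1,\ldots,c_p), \]
where the two vertices carry the markings $I$ and $J$, and $\boxtimes$ is
the push-forward which joins them by $p$ edges. Theorems 4 and 5 of
\cite{BSSZ} give, for every $l\geq3$,
\begin{equation}\label{eqn:split}
\sum_B[B]=A(\psi_1+\psi_2)\DR,\qquad
\sum_B\chi_I[B]=\chi A\psi_2\DR,\qquad
\sum_{B:\,l\in I}[B]=A\psi_2\DR .
\end{equation}

Fix $q_i=z^{k_i}v_i$ with $\mu v_i=\mu_iv_i$, and write
\[ \langle q_1,\ldots,q_n\rangle_A=
\int\DR\;\Omega_{g,n}(q_1(\psi_1),\ldots,q_n(\psi_n)). \]
Let $\langle B\rangle$ be the same integral with $[B]$ in place of $\DR$.
By the splitting axioms, it is a product of two vertex integrals contracted
along the $p$ edges. Let $\langle B\rangle^\mu$ be the sum of the $p$
expressions obtained from it by applying $\mu$ to one edge at the first
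vertex.

\begin{lem}\label{lem:sumB}
\[ \sum_B\langle B\rangle^\mu=
A\,\langle q_1,\cD q_2,q_3,\ldots,q_n\rangle_A
-A\,\langle \cD q_1,q_2,q_3,\ldots,q_n\rangle_A . \]
\end{lem}
{\bf Proof}: Put $b_i=k_i+\mu_i$. For $j=1,2$, let $X_j$ and $Y_j$ be
obtained from $\langle q_1,\ldots,q_n\rangle_A$ by replacing $q_j$ with
$zq_j$ and with $\rho q_j$ respectively. A superscript $E$ will mean that
$\Omega$ is replaced by $\pi_*\Omega(\ldots,E_0)$. In $\langle B\rangle^E$
this is done at the first vertex only. The cycle at that vertex has
dimension $\chi_I-1-\sum_{i\in I}k_i$. So equation \eqref{eqn:hom} gives
\begin{align}
\langle B\rangle^\mu&=\Big((1-\tfrac d2)\chi_I-1-\sum_{i\in I}b_i\Big)
\langle B\rangle+\langle B\rangle^E,\label{eqn:Bmu}\\
X_2^E&=\Big(2+\sum_{i=1}^nb_i-(1-\tfrac d2)\chi\Big)X_2.\label{eqn:XE}
\end{align}

Now take the third formula of \eqref{eqn:split} on $\Mb_{g,n+1}$ with
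$l=n+1$, and integrate it against
$\pi^*(\prod\psi_i^{k_i})\,\Omega_{g,n+1}(v,E_0)$. The splitting with
$I=\{1,n+1\}$, $g_1=0$ and $p=1$ contributes $AY_1$. Every other splitting
stays stable when the last point is removed, and contributes the
corresponding $\langle B\rangle^E$. On the right, $\psi_2$ is the sum of
$\pi^*\psi_2$ and the divisor where the points $2$ and $n+1$ collide. Thus
\begin{equation}\label{eqn:BE}
\sum_B\langle B\rangle^E=A(X_2^E+Y_2-Y_1).
\end{equation}
Summing \eqref{eqn:Bmu} over $B$ and using \eqref{eqn:split},
\eqref{eqn:BE} and \eqref{eqn:XE}, we get
\begin{align*}
\frac1A\sum_B\langle B\rangle^\mu
&=(1-\tfrac d2)\chi X_2-(1+b_1)(X_1+X_2)-\sum_{l\geq3}b_lX_2+X_2^E+Y_2-Y_1\\
&=(1+b_2)X_2+Y_2-(1+b_1)X_1-Y_1 .
\end{align*}
Since $\cD q_j=(1+b_j)zq_j+\rho q_j$, this is the required formula. $\Box$

\begin{lem}\label{lem:loops}
The sum of $\langle B\rangle^\mu$ over all splittings with $p\geq2$ is a
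polynomial in $A$ divisible by $A^2$.
\end{lem}
{\bf Proof}: We need a standard fact (cf.\ \cite{BR}). For a polynomial $P$
and $N\geq1$, put $\Sigma_P(N)=\sum c_1\cdots c_l\,P(c_1,\ldots,c_l)$, the
sum being over positive integers with $c_1+\cdots+c_l=N$. Then $\Sigma_P$
is a polynomial, and
\begin{equation}\label{eqn:recip}
\Sigma_P(0)=0,\qquad \Sigma_P(-N)=-\Sigma_{P^-}(N),
\qquad\text{where }P^-(c)=P(-c).
\end{equation}
Indeed, for a monomial $P$, the series $R(x)=\sum_{N\geq1}\Sigma_P(N)x^N$
is a product of series $R_e(x)=\sum_{c\geq1}c^ex^c$ with $e\geq1$. Each
$R_e$ is rational, has its only pole at $x=1$, and satisfies
$R_e(1/x)=(-1)^{e-1}R_e(x)$. Hence $R$ vanishes at $0$ and $\infty$. So
$\Sigma_P$ is a polynomial vanishing at $0$, and
$R(1/x)=-\sum_{N\geq1}\Sigma_P(-N)x^N$. This proves \eqref{eqn:recip}.

In each term of $\langle B\rangle^\mu$, let $c$ be the weight of the edge
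carrying $\mu$. The sum in the lemma becomes
$\sum_{c=1}^{A-1}c\,G(A,c)$, where $G$ is a sum over the weights of the
other $p-1$ edges, whose total is $A-c$, with the factor $1/(p-1)!$. By the
fact above, $G$ is a polynomial with $G(A,A)=0$. A sum $\sum_{c=1}^A$ of a
polynomial in $A$ and $c$ is divisible by $A$. It therefore suffices to
show that $G(0,c)=0$ for $c>0$.

Consider the double ramification cycle on $\Mb_{g-1,n+2}$ with weight $0$
at $1,\ldots,n$ and weights $c,-c$ at two further points $+,-$. Let
$C_{12}$ be the sum of the classes of its splittings in which $1$ lies on
the vertex of $+$ and $2$ lies on the vertex of $-$. Define $C_{21}$ by
exchanging the roles of $1$ and $2$. Equation \eqref{eqn:recip} with $N=c$
gives
\begin{equation}\label{eqn:G0}
G(0,c)=-\int C_{21}\prod_i\psi_i^{k_i}\;\Omega_{g-1,n+2}(v,\gua,\mu\ga).
\end{equation}
The right side of the third formula in \eqref{eqn:split} does not depend on
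the choice of the point of weight zero. Choosing the points $1$ and $2$ and
subtracting, we get $C_{12}=C_{21}$. (This is the identity behind the
commutativity of the Hamiltonians in \cite{BR}.) Since $\DR_h(-a)=\DR_h(a)$,
the involution exchanging $+$ and $-$ takes $C_{21}$ to $C_{12}$. So it
fixes $C_{21}$. It changes the sign of $\Omega_{g-1,n+2}(v,\gua,\mu\ga)$,
because $\mu$ is skew-adjoint. Hence \eqref{eqn:G0} vanishes. $\Box$

\vspace{10pt}\noindent
{\bf Proof of Theorem~\ref{thm:lambda}}: Lemma~\ref{lem:sumB} is an identity
of polynomials in $A$. Divide it by $A$ and set $A=0$. By
Lemma~\ref{lem:loops} only the splittings with $p=1$ remain, and each
double ramification cycle of genus $h$ becomes $(-1)^h\lambda_h$. The
resulting equations are the Taylor coefficients of \eqref{eqn:two}.

Let $f(t)\in\cH$ be the point with $\sum q_kz^k=t(z)-z\gamma_1$ and
$(p_k,\ga)=\partial\Phi/\partial t^\alpha_k$. Let $\cT$ consist of all
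$\cH$-valued functions $f'$ such that $\omega(\partial_qf,f')=0$ for every
$q\in V[z]$. Equivalently, $f'$ is the derivative of $f$ along the
nonnegative part of $f'$. (The infinite sums below converge
coefficientwise, since high powers of $z$ involve only variables $t_k$ with
large $k$.) We have
$\partial_qf=q-z^{-1}\Phi(q,\ga)\gua+O(z^{-2})$. The nonnegative part of
$\cD(z^{-1}v)$ is $\mu v$, and lower powers of $z$ contribute none. Since
$\cD$ is self-adjoint, we obtain
\[ \omega(\cD\,\partial_{q_1}f,\partial_{q_2}f)
=\Phi(q_1,\cD q_2)-\Phi(\cD q_1,q_2)+\Phi(q_1,\ga)\Phi(\mu\gua,q_2), \]
which is zero by \eqref{eqn:two}. Thus $\cD\cT\subset\cT$. The string
equation says that $\omega(f,z^{-1}f)$ is constant, so $z^{-1}f\in\cT$.
Therefore
\begin{equation}\label{eqn:lamvir}
\omega(\partial_qf,\cD^{m+1}z^{-1}f)=0\qquad\text{for all }q\in V[z],\ m\geq-1 .
\end{equation}

The degree zero classes of $\mathbb P^1$ equal $(-1)^g\lambda_g$ if exactly
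one insertion is $\pt$ and the others are $1$. They vanish if two
insertions are $\pt$. So at the point $t\otimes1+s\otimes\pt$, the
potential $\sum\hbar^gF_g$ of the tensor product is $\partial_s\Phi(t)$
plus a function of $t$. Let $\mathbf f$ be the corresponding point on the
graph of its differential. Then $\mathbf f\equiv f\otimes1$ modulo
$\cH\otimes\pt$, and the derivative of $\mathbf f$ along $q\otimes\pt$ is
$\partial_qf\otimes\pt$. The operator $\cE$ of the tensor product preserves
the isotropic subspace $\cH\otimes\pt$, and acts on the quotient as
$\cE-z/2=\cD$.

For the tensor product, $\hbar\Psi_m$ is
$\frac12\omega(\mathbf f,\ell_m\mathbf f)$ plus a linear combination of
second derivatives of the potential. Since $\cH\otimes\pt$ is isotropic and
invariant, each of these second derivatives involves a derivative in $s$,
and so is independent of $s$. The derivative of the first term along
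$q\otimes\pt$ is the left side of \eqref{eqn:lamvir}. $\Box$

\section{Proof of the main theorem}\label{sec:main}

We first extend $\Psi_m$ to the strata algebras $\cS_{h,n}$, $n\geq1$
(see \cite{PPZ1}). A basis of $\cS_{h,n}$ consists of stable graphs with a
formal monomial in $\psi$ and $\kappa$ classes, of nonnegative dimension,
at each vertex. The dimension of such a graph is the sum of the dimensions
at its vertices. Its cohomology class is the push-forward of the product of
the monomials.

For a graph with one vertex and no edges, we define $\Psi_m$ by
\begin{equation}\label{eqn:kappa}
\Psi_m(\pi_*\xi;v)=\Psi_m(\xi;v,\gamma_1,\ldots,\gamma_1),
\end{equation}
where $\xi$ is a $\psi$-monomial with exponent at least $2$ at each
forgotten point. These formal push-forwards give a basis of the polynomials
in $\psi$ and $\kappa$. For a general graph, we place $\Psi_m$ at one
vertex and the integral against $\Omega$ at every other vertex, contract
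along the edges, and sum over the choice of the vertex.

We will use two families of CohFTs $\Omega'_y$, with bases $e_a$ and
conformal dimensions $d'$:
\begin{itemize}
\item[(a)] Witten's $r$-spin theory shifted by $y^{2/r}e_{r-2}$, where
$r\geq3$, $\deg e_a=a/r$ and $d'=(r-2)/r$;
\item[(b)] the Gromov-Witten theory of $\mathbb P^1$ with Novikov variable
$y^2$, where $e_0=1$, $e_1=\pt$, $\deg e_a=a$ and $d'=1$.
\end{itemize}
For $y\neq0$ they are homogeneous and semisimple. Let $\mu'$ and $\rho'$ be
their operators, and let $u_i$ be the eigenvalues of $\rho'$. By Teleman's
theorem \cite{Te}, in the form given in \cite{PPZ1, PPZ2}, $\Omega'_y$ is
obtained from its degree zero part by the action of a series
$R(z)=1+O(z)$ satisfying
\begin{equation}\label{eqn:R}
(z^2\partial_z+z\mu'+\rho')\circ R=R\circ(z^2\partial_z+\rho').
\end{equation}
This action is a sum over stable graphs whose vertices are colored by the
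idempotents. After rescaling $e_a$ by $y^{\deg e_a}$, the series $R$ depends
only on $z/y$, and $u_i$ is proportional to $y$. So in the graph sum for
$\Omega'_{y;h,n}(e_{a_1},\ldots,e_{a_n})$, each colored term of degree $l$ is
proportional to $y^{\delta-l}$, where $\delta=(h-1)d'+\sum\deg e_{a_i}$.
Write this sum as
\[ \sum_l y^{\delta-l}S^l_h(e_{a_1},\ldots,e_{a_n}),
\qquad S^l_h\in\cS_{h,n}\text{ of degree }l. \]
The classes $\Omega'_y$ are regular at $y=0$, so $S^l_h$ has zero
cohomology class for $l>\delta$. In case (a) these elements are the
{\it $r$-spin relations}. In case (b), the class of $S^h_h(\pt)$ is
$(-1)^h\lambda_h$.

Let $\cP$ be the span of all elements obtained as follows: multiply an
$r$-spin relation by a $\psi$-monomial, push it forward by a forgetful map,
and insert the result at one vertex of a graph whose other vertices are
arbitrarily decorated. This is the ideal of Pixton's relations
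\cite{PPZ1, J}. Kramer, Labib, Lewa\'nski and Shadrin \cite{KLLS} derived
the theorems of Ionel and Looijenga from the $r$-spin relations. Thus,
modulo $\cP$ and graphs with at least one edge:
\begin{itemize}
\item[(i)] every monomial of degree at least $\max(h,1)$ in $\cS_{h,n}$
vanishes;
\item[(ii)] the monomials of degree $h-1$ in $\cS_{h,1}$ span a space of
dimension at most one.
\end{itemize}
For (i), see also \cite{CGJZ, CJ}.

Let $\ch_k$ be the Chern character of the Hodge bundle. It is additive over
the vertices of a stable graph. By Mumford's relation, $\ch_{2g-1}$
vanishes in genus less than $g$. It is a nonzero multiple of
$\lambda_g\lambda_{g-1}$ in genus $g$, and also in genus $g+1$ modulo
$\lambda_{g+1}$, where $\lambda_{g+1}^2=0$. The evaluations of
$\int\psi^{g-1}\lambda_g\lambda_{g-1}$ and
$\int\lambda_{g+1}\lambda_g\lambda_{g-1}$ by Bernoulli numbers
\cite{GP, FP1} show that
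\begin{equation}\label{eqn:nonzero}
C_g:=\int_{\Mb_{g,1}}\psi_1^{g-1}\ch_{2g-1}\neq0,\qquad
\int_{\Mb_{g+1}}\lambda_{g+1}\ch_{2g-1}\neq0 .
\end{equation}
Since $\ch_{2h-1}$ vanishes on the boundary of $\Mb_{h,1}$, it follows that
the space in (ii) is spanned by $\psi_1^{h-1}$.

Now fix $g\geq1$, and consider the statement
\begin{itemize}
\item[$(H_j)$] $\Psi_j$ vanishes on every monomial of dimension less than
$2g-1$, in every genus.
\end{itemize}
It holds for $j=-1,0$, since $\Psi_{-1}$ and $\Psi_0$ are constant.

\begin{lem}\label{lem:cov}
Assume $(H_j)$ for all $j<m$. Let $S$ be an $r$-spin relation or the
element $S^h_h(\pt)$. Let $\xi$ be a $\psi$-monomial such that $\xi S$ has
dimension at most $2g-1$. Then $\Psi_m(\xi S;v)=0$.
\end{lem}
{\bf Proof}: Let $Z^y$, $L^y_m$ and $\Psi^y_m$ be associated with
$\Omega\otimes\Omega'_y$ and the operator
$\cE^y=\cE\otimes1+1\otimes(z\mu'+\rho')$. By the splitting and unit axioms
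for $\Omega$, this CohFT is obtained by the action of $1\otimes R$ from a
direct sum of copies of $\Omega$, one for each idempotent. Hence, up to a
constant factor, $Z^y=\widehat R\prod_iZ_i$. Here $Z_i$ is a copy of $Z$ in
which $\hbar$ is divided by the square norm of the $i$-th idempotent.

By \eqref{eqn:R}, $R^{-1}\cE^yR$ acts on the $i$-th copy as $\cE+u_i$.
Quantization respects conjugation up to a constant \cite{Gi}. So, with
$\varepsilon^2=0$ and up to a constant factor,
\[ Z^y(1+\varepsilon\Psi^y_m)=\widehat R\,\prod_iZ_i
\Big(1+\varepsilon\sum_{j=-1}^m\binom{m+1}{j+1}u_i^{m-j}\Psi_j^{(i)}\Big), \]
where $\Psi_j^{(i)}$ is the copy of $\Psi_j$ belonging to $Z_i$. Expand the
logarithm of the right side by Wick's formula. Each Taylor coefficient is a
finite sum, by Lemma~\ref{lem:tame}. The extra legs produced by the dilaton
shift carry $\gamma_1$ times a series in $z^2\mathbb C[[z]]$, so they give
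$\kappa$ classes exactly as in \eqref{eqn:kappa}. Taking the part linear in
$\varepsilon$, we find that
\begin{equation}\label{eqn:Psiy}
\Psi_m^y(\xi;v_1\otimes e_{a_1},\ldots,v_n\otimes e_{a_n})
\end{equation}
is computed from $\xi$ times the colored graph sum for $\Omega'_y$ as
follows. One vertex, of color $i$, is evaluated by
$\sum_j\binom{m+1}{j+1}u_i^{m-j}\Psi_j$, and the others by integration
against $\Omega$.

The coefficient of $y^{\delta-l}$ in \eqref{eqn:Psiy} is therefore
$\Psi_m(\xi S^l_h;v)$, plus terms in which some $\Psi_j$ with $j<m$ is
evaluated at a vertex of a graph of dimension $\dim(\xi S_h^l)-(m-j)$. For
$S^l_h=S$ these further terms vanish by $(H_j)$.

On the other hand, \eqref{eqn:Psiy} is by its definition a polynomial in
$y^{2/r}$ in case (a), and in $y^2$ in case (b). It contains no negative
powers of $y$, which proves the lemma for $r$-spin relations. For
$S=S^h_h(\pt)$ we have $l=\delta$, so the coefficient is
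$\Psi_m^{0}(\xi;v_1\otimes\pt)$. This vanishes by
Theorem~\ref{thm:lambda}. $\Box$

\begin{lem}\label{lem:P}
Assume $(H_j)$ for all $j<m$. Then $\Psi_m$ vanishes on all elements of
$\cP$ of dimension at most $2g-1$.
\end{lem}
{\bf Proof}: We first check that \eqref{eqn:kappa} holds for every
decorated graph $\xi$ of dimension at most $2g-1$. It is enough to forget
one leg. If this leg lies on a trivalent rational vertex, the claim follows
from $\Psi_{0,m}=0$ and the unit axiom. Otherwise its vertex stays stable,
and the push-forward changes only the monomial there. Write the $\kappa$
classes in this monomial as push-forwards of $\psi$-monomials, and recall
that formal push-forwards commute. The claim then follows from the
definition when the exponent at the leg is at least $2$, and from
\eqref{eqn:dil} and \eqref{eqn:str} when it is $1$ or $0$. The last term of
\eqref{eqn:str} has dimension less than $2g-1$, so it vanishes by
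$(H_{m-1})$.

Now take a generator of $\cP$ of dimension at most $2g-1$, with
$\pi_*(\xi S)$ inserted at a vertex $x$. The terms in which $\Psi_m$ is
placed inside $x$ have the factor $\Psi_m(\pi_*(\xi S);\,\cdot\,)$. This
vanishes by the previous paragraph and Lemma~\ref{lem:cov}. The other terms
have the factor $\int\pi_*(\xi S)\,\Omega$, which vanishes because $S$ has
zero cohomology class. $\Box$

\begin{lem}\label{lem:top}
Assume the hypothesis of Theorem~\ref{thm:main}, and let $\sigma_m(v)$ be
the genus-$g$ value $\Psi_m(\psi_1^{g-1};v)$. Then $(H_m)$ holds. Moreover,
for $h\geq g$ and $\xi\in\cS_{h,n}$ of dimension $2g-1$,
\begin{equation}\label{eqn:top}
\Psi_m(\xi;v_1,\ldots,v_n)=\frac1{C_g}
\Big(\int_{\Mb_{h,n}}\xi\,\ch_{2g-1}\Big)\,
\sigma_m(\Delta_0^{h-g}v_1\cdots v_n).
\end{equation}
\end{lem}
{\bf Proof}: By induction on $m$ we may assume $(H_j)$ for $j<m$. Let $\xi$
have dimension at most $2g-1$. By Lemma~\ref{lem:P} we may change $\xi$ by
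elements of $\cP$. Apply (i) and (ii) repeatedly at the vertices. This
process stops, since the number of edges is bounded. We may thus assume
that $\xi$ is a graph with two properties. A vertex of genus $h'$ carries a
monomial of degree at most $\max(h'-1,0)$. If the vertex is univalent and
the degree is $h'-1$, then the monomial is $\psi^{h'-1}$.

If all vertices have genus less than $g$, then $\Psi_m(\xi;v)=0$ by
hypothesis, and $\ch_{2g-1}$ vanishes on the stratum. Otherwise, note that
a vertex of genus $h'\geq1$ and valence $n'\geq1$ has dimension at least
\[ 3h'-3+n'-(h'-1)=2h'-2+n'. \]
So $\xi$ has dimension exactly $2g-1$, which proves $(H_m)$. Moreprecisely, $\xi$ has one univalent vertex of genus $g$, decorated by
$\psi^{g-1}$, and all its other vertices are rational and trivalent. The
graph has $h-g$ loops. In the Frobenius algebra $V$, contraction of the
trivalent vertices gives $\Delta_0^{h-g}v_1\cdots v_n$. Hence
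$\Psi_m(\xi;v)=\sigma_m(\Delta_0^{h-g}v_1\cdots v_n)$, while
$\int\xi\,\ch_{2g-1}=C_g$. $\Box$

\vspace{10pt}\noindent
{\bf Proof of Theorem~\ref{thm:main}}: The element
$\xi=\psi_1S^{g+1}_{g+1}(\pt)$ of $\cS_{g+1,1}$ has dimension $2g-1$ and
class $(-1)^{g+1}\psi_1\lambda_{g+1}$. By Lemmas~\ref{lem:cov} and
\ref{lem:top},
\[ 0=\Psi_m(\xi;v)=(-1)^{g+1}\frac{2g}{C_g}
\Big(\int_{\Mb_{g+1}}\lambda_{g+1}\ch_{2g-1}\Big)\,\sigma_m(\Delta_0v). \]
So $\sigma_m(\Delta_0v)=0$ for all $v$, by \eqref{eqn:nonzero}. The
monomial in \eqref{eqn:goal} has dimension
$2g-1-\sum_{i\geq2}(k_i-1)\leq2g-1$. By Lemma~\ref{lem:top}, the left side
of \eqref{eqn:goal} is a multiple of $\sigma_m(\Delta_0v_1\cdots v_n)$, and
hence vanishes. Lemma~\ref{lem:red} completes the proof. $\Box$

\vspace{10pt}\noindent
{\bf Remark}: For $m=1$, Lemmas~\ref{lem:cov} and \ref{lem:P} need no
assumption. If the hypothesis of Theorem~\ref{thm:main} is dropped, the
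same proof expresses the left side of \eqref{eqn:goal}, for $m=1$, as the
value of $\Psi_1$ on a universal combination of graphs whose vertices all
have genus less than $g$.

\section{Examples}\label{sec:ex}

Let $M$ be the two-torus, graded by degree, with Novikov variable $Q$.
Write $t_0=t^1\gamma_1+\theta+x\,\pt$, where $\theta$ is the component in
$H^1(M)$. On the small phase space $F_0$ is cubic,
$E=t^1\gamma_1+\theta/2$, and
$F_1=-x/24-\sum_{k\geq1}\log(1-Q^ke^{kx})$. By \eqref{eqn:Liu},
\[ \Psi=\frac14\Big(\int_M\theta^2\Big)\frac{\partial F_1}{\partial x}
+\mathrm{const}\cdot t^1 . \]
Thus $\partial\Psi/\partial x\neq0$, while $\Delta=0$. So the constraints
can fail under the hypotheses of Theorem~\ref{thm:main}, and the point class
cannot replace the quantum volume element.

\begin{pro}\label{pro:sharp}
For every $g\geq2$ there is a homogeneous CohFT over
$\mathbb C[\varepsilon]/(\varepsilon^2)$ such that $\Psi_{h,1}$ is constant
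for all $h<g$, but
\[ T^{g-2}(\Delta)\Psi_{g,1}\neq0\qquad\text{and}\qquad
T^{g-1}(\gamma_1)\Psi_{g,1}\neq0 . \]
\end{pro}
{\bf Proof}: Let $V=\mathbb C[a,b]/(a^2,b^2)$, with $a$ and $b$ even. Put
$p=ab$, and let $\int_V$ be the coefficient of $p$. Then $\Delta_0=4p$. Set
$d=2-1/g$ and $E_0=0$. Let $\mu$ have eigenvalues $-d/2,\nu,-\nu,d/2$ on
$1,a,b,p$, where $\nu\in\mathbb C$ is chosen so that
$\mathrm{tr}\,\mu^2=d/3$. Define
\[ \Omega_{h,n}(v)=\int_V\Delta_0^hv_1\cdots v_n
+\varepsilon\,\ch_{2g-1}\int_V\Delta_0^{h-g}v_1\cdots v_n , \]
with the second term omitted for $h<g$. This is a CohFT, because
$\ch_{2g-1}$ is additive over vertices and vanishes in genus less than $g$.
It is homogeneous since $dg=2g-1$. With $\mu\ga=\mu_\alpha\ga$ we have
\[ L_1=\sum_{k}(k+\mu_\alpha+\tfrac12)(k+\mu_\alpha+\tfrac32)\,
q_k^\alpha\frac{\partial}{\partial t_{k+1}^\alpha}
+\frac\hbar2\,(\tfrac14-\mu_\alpha^2)\,\partial_{\ga}\partial_{\gua}. \]

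Equation \eqref{eqn:Liu} gives
$\Psi=\frac12(\mathrm{tr}\,\mu^2-d/3)\,t_0^1=0$, so $\Psi_{1,1}$ is
constant. Modulo $\varepsilon$, $F_h=0$ for $h\geq2$, and $F_1$ depends only
on the variables $t^1_k$. One of $\ga$ and $\gua$ is always nilpotent.
Hence $\Psi_{h,1}$ vanishes modulo $\varepsilon$ for $h\geq2$, and it
vanishes exactly for $2\leq h<g$.

Write $[k_1,\ldots,k_n]=C_g^{-1}\int_{\Mb_{g,n}}\psi_1^{k_1}\cdots
\psi_n^{k_n}\ch_{2g-1}$. The string and dilaton equations and the
$\lambda_g\lambda_{g-1}$ formula \cite{GP, LX} give
\[ [g-1]=[g,0]=1,\qquad [g-1,1]=2g-1,\qquad
[g-2,2]=\tfrac13(2g-1)(2g-3), \]
and $[g-1,0,2]=[g-2,2]+2g-1$. Put $s=(3-d)/2=(g+1)/2g$. The second order
part of $L_1$ does not contribute to the following genus-$g$ values:
\begin{align*}
\Psi_1(\psi_1^{g-2};p)
&=\varepsilon C_g\big\{(g-s)(g-s+1)-s(s+1)[g-2,2]\big\},\\
\Psi_1(\psi_1^{g-1};1,p)
&=\varepsilon C_g\big\{(g-2+s)(g-1+s)+(2-s)(3-s)(2g-1)\\
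&\hspace{50pt}-s(s+1)[g-1,0,2]\big\}.
\end{align*}
The first equals $\varepsilon C_g(2g-1)(g+1)/3g$. Since
$T^{g-2}(\Delta)=4z^{g-2}p$ at $t=0$, this proves the first inequality. On
the line $t(z)=xp$ we have $T^{g-1}(\gamma_1)=z^{g-1}-xz^{g-2}p$. So the
derivative of $T^{g-1}(\gamma_1)\Psi_{g,1}$ along this line at $x=0$ is
\[ \Psi_1(\psi_1^{g-1};1,p)-\Psi_1(\psi_1^{g-2};p)
=\varepsilon C_g\,\frac{2(g-1)(2g-1)}{g}\neq0 . \qquad\Box \]

\end{document}
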